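\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cW}{c^{\rm W}}
\newcommand{\cTF}{c^{\rm TF}}
\newcommand{\cD}{c^{\rm D}}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of the ionization bound in TFDW theory]
{A short proof of the ionization bound in Thomas-Fermi-Dirac-von Weizs\"acker theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Frank, Nam and Van Den Bosch that the
excess charge of a Thomas-Fermi-Dirac-von Weizs\"acker atom is bounded
independently of the nuclear charge. The Euler-Lagrange equation shows that the
density and the electrostatic potential of a negative ion are universally
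bounded outside the unit ball. Cutting the ion along coordinate planes then
gives the result. The proof works at a single length scale and uses neither
Thomas-Fermi theory nor a bootstrap.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Highly charged negative ions are not found in nature, however heavy the nucleus.
The \emph{ionization conjecture} turns this observation into the statement that
the number of bound electrons exceeds the nuclear charge $Z$ by at most a
constant. In many-body Schr\"odinger theory, the classical upper bounds on this
number are $2Z+1$ \cite{Lieb-84} and $Z+o(Z)$ \cite{LSST-88,FefSec-90}, and a
proof of the conjecture is presented in the recent preprint \cite{OpenAI-26}.
In Hartree-Fock theory, the conjecture is a theorem of Solovej \cite{Solovej-03}.

The same question arises for density functionals (see \cite{Lieb-81} for a
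review). Thomas-Fermi (TF) theory has no negative ions at all. They appear once
von Weizs\"acker's gradient term is included, and Benguria and Lieb
\cite{BenLie-85} bounded their charge uniformly in $Z$. Including also Dirac's
exchange term gives Thomas-Fermi-Dirac-von Weizs\"acker (TFDW) theory, whose
energy is no longer convex.

Let us fix three positive constants $\cTF,\cW,\cD$. For real numbers $N,Z>0$,
the TFDW problem is
\begin{equation}\label{eq:problem}
E_Z(N)=\inf\Big\{\cE_Z(\rho)\,:\,\rho\ge0,\ \sqrt\rho\in H^1(\R^3),\ \int\rho=N\Big\},
\end{equation}
where
\begin{align*}
\cE_Z(\rho)&=\cW\int|\nabla\sqrt\rho|^2+\cTF\int\rho^{5/3}-\cD\int\rho^{4/3}\\
&\qquad-Z\int\frac{\rho(x)}{|x|}\dd x
+\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\dd x\dd y .
\end{align*}

Minimizers exist for $N\le Z$ by work of Lions \cite{Lions-87}, and for $N$
slightly above $Z$ by work of Le Bris \cite{LeBris-93}. Their absence for large
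$N$ was shown by Lu and Otto \cite{LuOtt-14} when there is no nucleus, and by
Nam and Van Den Bosch \cite{NamBos-17} when $Z$ is small. Frank, Nam and Van Den
Bosch \cite[Theorem 1.1]{FNV-18} then settled the conjecture in this model. Our
purpose is to give a simpler proof of their result.

\begin{theorem}[Ionization bound]\label{thm:main}
Let $Z>0$ and suppose that the infimum in \eqref{eq:problem} is attained. Then
$N\le Z+C$, where $C$ depends only on $\cTF$, $\cW$ and $\cD$.
\end{theorem}

There are two difficulties. First, the Dirac term holds lumps of charge together
far from the nucleus, and their total mass has to be controlled. Second, one
must show that the inner electrons screen all but a bounded part of the nuclear
charge. Most of \cite{FNV-18} is devoted to the second point. Following
\cite{Solovej-03}, the minimizer is compared with the TF minimizer at distance
$Z^{-1/3}$, and the comparison is carried out to distances of order one by an
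induction over scales, with an exterior TF problem and Sommerfeld asymptotics at
each step. S.~Wu \cite{Wu-26} has extended this scheme to molecules. Chen and
Y.~Wu \cite{CheWu-26} obtained asymptotic neutrality for two nuclei, also by
comparison with TF theory. (Another version of their preprint announces the full
molecular result; we have not seen its proof.)

We replace the comparison and the induction by the following estimate, which can
be proved directly.

\begin{theorem}[Pointwise estimate]\label{thm:pointwise}
Let $\rho_0$ be a minimizer for \eqref{eq:problem} with $N>Z$, and let
\[
\varphi(x)=\frac{Z}{|x|}-\int\frac{\rho_0(y)}{|x-y|}\dd y .
\]
Then $\rho_0(x)+|\varphi(x)|\le C$ for all $|x|\ge1$, where $C$ depends only on
$\cTF$, $\cW$ and $\cD$.
\end{theorem}

Screening follows at once. Indeed, Poisson's equation reads
\begin{equation}\label{eq:Poisson}
Zf(0)-\int\rho_0f=-\frac1{4\pi}\int\varphi\,\Delta f,
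\qquad\forall f\in C_c^\infty(\R^3),
\end{equation}
so a bound on $\varphi$ in one annulus controls both the net charge inside the
annulus and the potential that this charge creates outside.

The ideas behind Theorem \ref{thm:pointwise} come from the theory without the
Dirac term. There, Benguria and Lieb \cite{BenLie-85} and Solovej
\cite{Solovej-90} bound $\varphi$ from below by comparing it with a power of the
density, and from above by using the positivity of the mean-field operator; see
also \cite{BenSie-25,BenSie-26}. Their last step rests on the subharmonicity of
$(4\pi\cW\rho_0+\varphi^2)^{1/2}$, whose proof breaks down in the presence of
the Dirac term. Our observation is that the two bounds on $\varphi$ survive, and
that by \eqref{eq:Poisson} they give all the screening one needs. We prove the
lower bound first. The upper bound then requires no barrier function, only the
device of testing with a power of a cut-off function, which is familiar from
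semilinear elliptic problems \cite{BarPie-84,MitPoh-01}.

For the distant charge we cut the minimizer by planes and integrate over their
position. This idea is due to Frank, Killip and Nam \cite{FKN-16} and was brought
to TFDW theory in \cite[Lemma 3.2]{FNV-18}. Since our density is bounded, flat
cuts of unit width in the three coordinate directions suffice.

The proof treats all $Z>0$ at once and uses only textbook facts, such as the
Sobolev and Hardy inequalities, Newton's theorem and the maximum principle. It
does not give the TF asymptotics of the screened potential and of the radius
\cite[Theorems 1.2 and 1.3]{FNV-18}, which the longer method yields in addition
to Theorem \ref{thm:main}.

\subsection*{Organization}
Section \ref{sec:exterior} contains the bound on the distant charge. Theorem
\ref{thm:pointwise} is proved in Section \ref{sec:pointwise}, and the two are
combined in Section \ref{sec:main}.

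\subsection*{Notations}
The letter $C$ stands for positive constants that depend only on
$\cTF,\cW,\cD$. We write $[t]_+=\max\{t,0\}$, and $B_r$ is the open ball of
radius $r$ about the origin. Throughout, $\rho_0$ is a minimizer for
\eqref{eq:problem} and $u=\sqrt{\rho_0}$. We do not assume that $\rho_0$ is
radial or unique.

\section{Exterior $L^1$-estimate}\label{sec:exterior}

In this section we bound the outer charge in terms of its density and of the
potential created by the inner part of the atom. Fix once and for all
$\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. The
exterior density and the screened nuclear potential are
\[
\sigma=(1-\eta)\rho_0,\qquad
\Phi(x)=\frac Z{|x|}-\int\frac{\eta(y)\rho_0(y)}{|x-y|}\dd y .
\]

We will use the standard binding inequality: if $\rho_1,\rho_2\ge0$ have square
roots in $H^1(\R^3)$ and $\int(\rho_1+\rho_2)=N$, then
\begin{equation}\label{eq:binding}
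\cE_Z(\rho_0)\le\cE_Z(\rho_1)+\cE_0(\rho_2).
\end{equation}
For compactly supported $\rho_1,\rho_2$, this follows by taking
$\rho_1+\rho_2(\cdot-a)$ as a trial density and letting $|a|\to\infty$. In
general, one approximates $\sqrt{\rho_i}$ in $H^1$ by compactly supported
functions with the same $L^2$-norm, and uses that $v\mapsto\cE_Z(v^2)$ is
continuous on $H^1$.

\begin{lemma}[Exterior charge]\label{lem:exterior}
Let $M\ge1$. If $\sigma\le M$ on $\R^3$ and $\Phi(x)\le M/|x|$ for $|x|\ge3$,
then $\int\sigma\le CM$.
\end{lemma}

\begin{proof}
Let $j\in\{1,2,3\}$ and $\ell\in\R$ with $|\ell|\ge3$. We remove the charge
lying beyond the plane $x_j=\ell$, as seen from the nucleus. That is, we apply
\eqref{eq:binding} with
\[
\rho_1=\rho_0\cos^2\theta,\qquad\rho_2=\rho_0\sin^2\theta,\qquad
\theta(x)=\frac\pi2\min\big\{1,[(x_j-\ell)\sgn\ell]_+\big\}.
\]
Let us estimate the terms of $\cE_Z(\rho_1)+\cE_0(\rho_2)-\cE_Z(\rho_0)\ge0$.

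The three local terms cancel outside the slab $|x_j-\ell|\le1$. In the slab we
have $\rho_0=\sigma\le M$ and
\[
|\nabla\sqrt{\rho_1}|^2+|\nabla\sqrt{\rho_2}|^2-|\nabla u|^2
=|\nabla\theta|^2\rho_0\le C\sigma,
\]
as well as $\rho_1^{5/3}+\rho_2^{5/3}\le\rho_0^{5/3}$ and
$\rho_0^{4/3}\le M\sigma$. So these terms contribute at most
$CM\int_{|x_j-\ell|\le1}\sigma$.

Since $\theta(x)=0$ for $|x|\le|\ell|$, we have
$\rho_1=\eta\rho_0+\sigma\cos^2\theta$ and $\rho_2=\sigma\sin^2\theta$. Hence the
Coulomb terms contribute
\begin{align*}
&Z\int\frac{\rho_2(x)}{|x|}\dd x-\iint\frac{\rho_2(x)\rho_1(y)}{|x-y|}\dd x\dd y\\
&\qquad=\int\Phi\rho_2
-\iint\sin^2\theta(x)\cos^2\theta(y)\,\frac{\sigma(x)\sigma(y)}{|x-y|}\dd x\dd y\\
&\qquad\le M\int_{|x|\ge|\ell|}\frac{\sigma(x)}{|x|}\dd x
-\iint_{y_j+1<\ell<x_j-1}\frac{\sigma(x)\sigma(y)}{|x-y|}\dd x\dd y .
\end{align*}
In the last line we kept only the pairs separated by the slab, and exchanged the
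names of $x$ and $y$ if $\ell<0$. Altogether,
\begin{equation}\label{eq:cut}
\iint_{y_j+1<\ell<x_j-1}\frac{\sigma(x)\sigma(y)}{|x-y|}\dd x\dd y
\le CM\int_{|x_j-\ell|\le1}\sigma+M\int_{|x|\ge|\ell|}\frac{\sigma(x)}{|x|}\dd x .
\end{equation}

Put $m=\int\sigma\le N$ and integrate \eqref{eq:cut} over $|\ell|\ge3$. Each of
the two integrals on the right gives at most $2m$. On the left, a pair $(x,y)$
is counted for a set of $\ell$ of measure at least $[x_j-y_j-8]_+$. After
symmetrizing in $x,y$ and summing over $j$, we get
\[
\iint\sum_{j=1}^3\big[|x_j-y_j|-8\big]_+\,
\frac{\sigma(x)\sigma(y)}{|x-y|}\dd x\dd y\le CMm .
\]
The sum is nonnegative, and for $|x-y|\ge48$ it is at least
$|x-y|-24\ge|x-y|/2$. For the remaining pairs we use $\sigma\le M$. Thus
\[
m^2=\iint_{|x-y|\ge48}\sigma(x)\sigma(y)\dd x\dd y
+\iint_{|x-y|<48}\sigma(x)\sigma(y)\dd x\dd y\le CMm,
\]
and therefore $m\le CM$.
\end{proof}

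\section{Pointwise estimate}\label{sec:pointwise}

In this section we prove Theorem \ref{thm:pointwise}, so we assume that $N>Z$.
The TF and Dirac terms enter through the function
\[
G(s)=\tfrac53\cTF s^{4/3}-\tfrac43\cD s^{2/3}.
\]
Since $4/3>1$, we can fix $A>0$, depending only on $\cTF,\cW,\cD$, such that
\begin{equation}\label{eq:G}
(4\pi+\cW)s-A\le G(s)\le Cs^{4/3},\qquad\forall s\ge0 .
\end{equation}

\subsection{Euler-Lagrange equation}
We begin with the standard fact that $u$ is a ground state of its own mean-field
operator.

\begin{lemma}\label{lem:EL}
There is $\mu\in\R$ such that
\begin{equation}\label{eq:form}
\int(\varphi-\mu)f^2\le\cW\int|\nabla f|^2+\int G(u)f^2
\end{equation}
for all real $f\in H^1(\R^3)$, and, in the sense of distributions,
\begin{equation}\label{eq:EL}
\cW\Delta u=(G(u)-\varphi+\mu)u .
\end{equation}
Moreover, $u$ and $\rho_0*|x|^{-1}$ are continuous on $\R^3$ and vanish at
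infinity.
\end{lemma}

\begin{proof}
Let $q(f)=\cW\int|\nabla f|^2+\int(G(u)-\varphi)f^2$. If $\int f^2=N$, then
$\rho_t=(1-t)u^2+tf^2$ is admissible in \eqref{eq:problem} for $0\le t\le1$, and
\[
\int|\nabla\sqrt{\rho_t}|^2\le(1-t)\int|\nabla u|^2+t\int|\nabla f|^2
\]
by the convexity inequality for gradients \cite[Theorem 7.8]{LieLos-01}.
Differentiating the other terms of the energy at $t=0$, we obtain
\[
0\le\cE_Z(\rho_t)-\cE_Z(\rho_0)\le t\big(q(f)-q(u)\big)+o(t).
\]
Hence, with $\mu=-q(u)/N$, the quadratic form $q(f)+\mu\int f^2$ is nonnegative
and vanishes at $f=u$. This gives \eqref{eq:form} and \eqref{eq:EL}.

By Sobolev's inequality, $u\in L^2\cap L^6$. Thus $\rho_0\in L^2\cap L^{4/3}$,
and since $|x|^{-1}\in L^2+L^4$, the convolution $\rho_0*|x|^{-1}$ is continuous
and vanishes at infinity. Also $G(u)u\in L^2$, and $u/|x|\in L^2$ by Hardy's
inequality. So \eqref{eq:EL} shows that $u\in H^2(\R^3)$, which implies the
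claim about $u$.
\end{proof}

We will bound the shifted potential
\[
\psi=\varphi-\mu+A
\]
from both sides. On $\R^3\setminus\{0\}$ it is continuous and satisfies
$\Delta\psi=\Delta\varphi=4\pi u^2$.

\subsection{Lower bound}
This is the only step that uses the assumption $N>Z$ directly.

\begin{lemma}\label{lem:lower}
We have $\psi\ge\cW u\ge0$ on $\R^3\setminus\{0\}$.
\end{lemma}

\begin{proof}
The function $w=\cW u-\varphi$ is continuous on $\R^3\setminus\{0\}$. It tends to
$-\infty$ at the origin and to $0$ at infinity. By \eqref{eq:EL} and
\eqref{eq:G}, away from the origin,
\[
\Delta w=\big(G(u)-4\pi u-\varphi+\mu\big)u\ge(w+\mu-A)u .
\]
For $t>[A-\mu]_+$, the open set $\{w>t\}$ is bounded and stays away from the
origin. The function $w$ is subharmonic in this set and equals $t$ on its
boundary, so the set is empty by the maximum principle. Therefore
\[
w\le[A-\mu]_+ .
\]
On the other hand, by Newton's theorem \cite[Theorem 9.7]{LieLos-01}, the mean
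of $r\varphi$ over the sphere $|x|=r$ is
\[
Z-\int\min\{1,r/|y|\}\,\rho_0(y)\dd y ,
\]
which tends to $Z-N<0$ as $r\to\infty$. So $\varphi<0$, and hence $w>0$, at some
point. It follows that $A-\mu>0$ and $w\le A-\mu$, which is the assertion.
\end{proof}

\subsection{Upper bound}
On average over a ball, \eqref{eq:form} bounds $\psi$ by $\rho_0^{2/3}$, while
Poisson's equation bounds $\rho_0$ by $\psi$. Since $2/3<1$, neither can be
large.

\begin{lemma}\label{lem:upper}
We have $\psi(a)\le C$ for all $|a|\ge1$.
\end{lemma}

\begin{proof}
Fix a radial function $0\le g\in C_c^\infty(B_{1/2})$ with $\int g^4=1$. Let
$\zeta=g(\cdot-a)$ and $I=\int\psi\zeta^4<\infty$. Since $\psi$ is subharmonic
in $a+B_1$, we have $\psi(a)\le I$. Next, $\psi\ge0$ by Lemma \ref{lem:lower},
and $\Delta(\zeta^6)=6\zeta^5\Delta\zeta+30\zeta^4|\nabla\zeta|^2\le C\zeta^4$.
Hence
\[
4\pi\int\rho_0\zeta^6=\int\psi\,\Delta(\zeta^6)\le CI .
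\]
Now \eqref{eq:form} with $f=\zeta^2$, \eqref{eq:G} and H\"older's inequality on
$a+B_{1/2}$ give
\[
I\le C+C\int\rho_0^{2/3}\zeta^4\le C+C\Big(\int\rho_0\zeta^6\Big)^{2/3}
\le C+CI^{2/3}.
\]
Thus $I\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
By Lemmas \ref{lem:lower} and \ref{lem:upper}, we have $0\le\cW u\le\psi\le C$
for $|x|\ge1$. This bounds $\rho_0=u^2$. Letting $|x|\to\infty$ shows that
$0\le A-\mu\le C$, and so $|\varphi|=|\psi-(A-\mu)|\le C$ for $|x|\ge1$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $N>Z$. Let $\eta$, $\sigma$ and $\Phi$ be as in Section
\ref{sec:exterior}. By Theorem \ref{thm:pointwise}, we have $\sigma\le C$
everywhere and $|\varphi|\le C$ on the annulus $S=\{1\le|y|\le2\}$, which
contains the support of $\nabla\eta$. Taking $f=\eta$ in \eqref{eq:Poisson}, we
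find
\begin{equation}\label{eq:interior}
\Big|Z-\int\eta\rho_0\Big|\le C\int_S|\varphi|\le C .
\end{equation}

Next, let $|x|\ge3$ and take $f(y)=\eta(y)/|x-y|$. On $B_2$ the function
$y\mapsto|x-y|^{-1}$ is harmonic, and $|x-y|\ge|x|/3\ge1$. Therefore $\Delta f$
is supported in $S$ and $|\Delta f|\le C/|x|$. The left side of
\eqref{eq:Poisson} is now $\Phi(x)$, so
\[
|\Phi(x)|\le\frac C{|x|}\int_S|\varphi|\le\frac C{|x|},\qquad\forall|x|\ge3 .
\]
Thus Lemma \ref{lem:exterior} applies with $M=C$ and gives $\int\sigma\le C$.
Together with \eqref{eq:interior}, this yields
\[
N=\int\eta\rho_0+\int\sigma\le Z+C.\qedhere
\]
\end{proof}

\end{document}
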